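\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cLog}{\mathcal{L}og}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
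\newcommand{\W}{\operatorname{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Up}{\Upsilon}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\smat}[4]{\begin{bsmallmatrix}#1&#2\\#3&#4\end{bsmallmatrix}}

\title[Canonical signed $p$-adic $L$-functions in arbitrary weight]{Canonical signed $p$-adic $L$-functions for non-ordinary modular forms of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of weight $k\ge2$ that is non-ordinary at a prime $p$ not dividing its level. For $p$ odd and $k\le p+1$, Gajek-Leonard and Lei split the $p$-adic $L$-functions of $f$ into bounded ones using a logarithm matrix that involves no choice of Wach module basis. We obtain such a decomposition for every $k$ and every $p$, with explicit denominators and without $p$-adic Hodge theory. Our matrix is produced by repeated Weierstrass division and specializes to those of Pollack and Sprung. We also show that the formula of Gajek-Leonard and Lei breaks down in every weight $k>p+1$. As an application, we prove asymptotic formulas for the Iwasawa invariants of the Mazur--Tate elements of $f$ in all weights.
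\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_nq^n$ be a cuspidal newform of weight $k\ge 2$, level $N$ and character $\e$, and let $p\nmid N$ be a prime, possibly $2$. We embed $\overline\Q$ in $\overline\Q_p$ and take a finite extension $K/\Q_p$ containing the $a_n$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. Our standing assumption is that $a_p\in\varpi\cO$. Put $\nu=1$ for odd $p$ and $\nu=2$ for $p=2$. A topological generator $u$ of $1+p^\nu\Z_p$ identifies distributions on this group with power series in $X$.

Let $\alpha,\beta$ be the roots of $X^2-a_pX+\e(p)p^{k-1}$. For $\Up\in\{\alpha,\beta\}$ and each power $\omega^i$ of the Teichm\"uller character, the constructions of \cite{AV,Vi,MTT} give a $p$-adic $L$-function $L_p(f,\Up,\omega^i,X)$, whose coefficients are in general unbounded. Pollack \cite{Po} expressed these series through two bounded ones when $a_p=0$, and Sprung \cite{Sp} did so when $k=2$. Lei, Loeffler and Zerbes \cite{LLZ} treated general weights using $p$-adic Hodge theory. Their bounded functions depend on a basis of a Wach module, and applications such as \cite{CL,GL1,CLW} rely on special bases that are available in the Fontaine--Laffaille range.

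Gajek-Leonard and Lei \cite[Theorem A]{GL2} recently gave a construction that needs no such choice, assuming that $p$ is odd, $\alpha\ne\beta$ and $k\le p+1$. In this article we remove all three assumptions.

Call a matrix $(e_{ij})\in M_2(\cO[X])$ \emph{distinguished} if $e_{11}$ and $e_{22}$ are distinguished polynomials (possibly equal to $1$), $\deg e_{12}<\deg e_{11}$, $\deg e_{21}<\deg e_{22}$, and $e_{12}\equiv0\bmod\varpi$. Put
\[
A=\begin{bmatrix}a_p&1\\-\e(p)p^{k-1}&0\end{bmatrix},\qquad
\Phi_{m,k-1}=\prod_{j=0}^{k-2}\frac{(1+X)^{p^m}-u^{jp^m}}{(1+X)^{p^{m-1}}-u^{jp^{m-1}}}.
\]
Given $n$, take $m=n,n-1,\dots,1$ in turn. There is exactly one distinguished matrix $E_{n,m}$ of determinant $\Phi_{m,k-1}$ for which the second row of $A^{m-n}E_{n,n}\cdots E_{n,m}$ is divisible by $\Phi_{m,k-1}$, and it is given by Cramer's rule. Set $B_n=A^{-n}E_{n,n}\cdots E_{n,1}$.

\begin{lthm}[Theorems \ref{thm:limit} and \ref{thm:decomp}]\label{thmA}
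Let $p$ be any prime and let $f$ be a $p$-non-ordinary newform of level prime to $p$ and of any weight $k\ge2$. The limit $B=\lim_nB_{n!}$ exists, and the rows of
\[
\cLog(f)=\begin{bmatrix}\alpha^{-\nu}&\alpha^{-\nu-1}\\ \beta^{-\nu}&\beta^{-\nu-1}\end{bmatrix}B\begin{bmatrix}1&0\\a_p&1\end{bmatrix}
\]
are $O(\log_p^{\ord_p\alpha})$ and $O(\log_p^{\ord_p\beta})$, respectively. Let $\delta_k=(k-2)!\operatorname{lcm}_{0\le j\le k-2}\binom{k-2}{j}$. For each $i$ there are canonical series $L_p(f,\sharp,\omega^i,X),L_p(f,\flat,\omega^i,X)\in\delta_k^{-1}\cO\lb X\rb$ such that
\[
\begin{bmatrix}L_p(f,\alpha,\omega^i,X)\\L_p(f,\beta,\omega^i,X)\end{bmatrix}
=\cLog(f)\begin{bmatrix}L_p(f,\sharp,\omega^i,X)\\L_p(f,\flat,\omega^i,X)\end{bmatrix}.
\]
\end{lthm}

This identity determines the two series when $\alpha\ne\beta$. In all cases they are determined by the Mazur--Tate elements (Theorem~\ref{thm:systems}). Once the variable $X$ is fixed, $B$ depends only on $k$, $a_p$ and $\e(p)$. It is unchanged by enlarging $K$, is compatible with Galois conjugation, and varies continuously with $a_p$. The next result compares it with the earlier matrices.

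\begin{lthm}[Propositions \ref{prop:compare} and \ref{prop:sharp}]\label{thmB}
Suppose that $p$ is odd and $\alpha\neq\beta$.
\begin{enumerate}
\item The series of Theorem~\ref{thmA} are Pollack's, up to nonzero constants, if $a_p=0$. They are Sprung's, as normalized in \cite{GL2}, if $k=2$.
\item If $k\le p+1$, they differ from the series of \cite{GL2} by a matrix in $\GL_2(\cO\lb X\rb)$ that is diagonal modulo $\varpi$. Both pairs lie in $\cO\lb X\rb$.
\item If $k>p+1$, none of the factors used in \cite{GL2} is integral. If moreover $a_p=0$, no pair of bounded series gives a decomposition with respect to the matrix of \cite{GL2}.
\end{enumerate}
\end{lthm}

We apply Theorem~\ref{thmA} to the Mazur--Tate element $\Theta_n(f,\omega^i)$ attached to the $n$-th layer of the cyclotomic $\Z_p$-extension. For $\bullet\in\{\sharp,\flat\}$, write $\mu(f,\bullet,\omega^i)$ and $\lambda(f,\bullet,\omega^i)$ for the Iwasawa invariants of $L_p(f,\bullet,\omega^i,X)$. Let $q_n$ be the sum of $p^m-p^{m-1}$ over $1\le m<n$ with $m\not\equiv n\bmod 2$.

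\begin{lthm}[Theorems \ref{thm:periodic} and \ref{thm:slope}]\label{thmC}
Let $f$ be as in Theorem~\ref{thmA}.
\begin{enumerate}
\item There are periodic sequences $\mu_n\in\Z$, $\lambda_n\in\Q$ and $\gamma_n\in\Q\cap(0,1]$ such that, for $n\gg0$,
\[
\mu(\Theta_n(f,\omega^i))=\mu_n,\qquad\lambda(\Theta_n(f,\omega^i))=\gamma_np^n+\lambda_n.
\]
\item Let $\iota\geq0$ be the least integer with $\frac{k-1}{p+1}-\iota\frac{p-1}{p}<1$. Suppose that $k\not\equiv p+2\bmod (p^2-1)$, that $\ord_pa_p>\lfloor\frac{k-2}{p-1}\rfloor+\iota$, and that $\mu(f,\sharp,\omega^i)=\mu(f,\flat,\omega^i)$. Then, for $n\gg0$,
\begin{align*}
\mu(\Theta_n(f,\omega^i))&=\mu(f,\bullet,\omega^i)+\iota\ord_\varpi p,\\
\lambda(\Theta_n(f,\omega^i))&=(k-1)q_n-\iota(p^n-p^{n-1})+\lambda(f,\bullet,\omega^i),
\end{align*}
with $\bullet=\sharp$ for even $n$ and $\bullet=\flat$ for odd $n$.
\end{enumerate}
\end{lthm}

Part (1) has no hypothesis on the weight, the slope, the residual representation or the $\mu$-invariants. Formulas of this shape were known for $k\le p+1$ when the signed $\mu$-invariants agree \cite{PW,Sp,GL1,GL2}, for certain forms congruent to these \cite{PW,GL1}, and for $a_p=0$ \cite{Ga}. The formula in (2) is the one Gajek-Leonard proved for $a_p=0$. On the basis of computations, he suggested that it should persist for large slope \cite[\S1.2]{Ga}.

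\begin{example}
For $p=5$ and $k=8$ we have $\iota=1$. If $\ord_5a_5>2$ and the signed $\mu$-invariants agree, then $\lambda(\Theta_n(f,\omega^i))=7q_n-4\cdot5^{n-1}+\lambda(f,\bullet,\omega^i)$ for $n\gg0$.
\end{example}

\begin{remark}
(1) The main step is a uniform bound for the $B_n$ (Proposition~\ref{prop:bound}). Its proof is elementary, but two of its ideas come from $p$-adic Hodge theory. Genestier and Lafforgue \cite{GeL} approach admissibility by bounding a sequence of successively modified lattices. The cyclotomic action is used to control denominators modulo a power of $X$ in \cite{BLZ,Be}, and the threshold $\lfloor\frac{k-2}{p-1}\rfloor$ is that of \cite{BLZ}. The limit along $n!$ is modelled on Hida's ordinary projector.

(2) For general $a_p$, the factors of $B_n$ are given by a recursion and not by a closed formula. Correspondingly, we do not determine the period or the constants in Theorem~\ref{thmC}(1) in general.
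\end{remark}

\section{A logarithm matrix in arbitrary weight}

\subsection{Preliminaries}
Throughout this section we fix an integer $h\ge1$, an element $a\in\varpi\cO$ and a root of unity $\e\in\cO$. Put
\[
A=\begin{bmatrix}a&1\\-\e p^h&0\end{bmatrix},\qquad U=\begin{bmatrix}1&0\\a&1\end{bmatrix},\qquad \ell=\begin{bmatrix}0&1\end{bmatrix}.
\]
Let $\Lambda=\cO\lb X\rb$ and $\Lambda_K=\Lambda\otimes K$. For a power series $F$, we write $\|F\|$ for the supremum of the absolute values of its coefficients and $|F|_\rho$ for its Gauss norm of radius $\rho$. If $\Phi$ is a distinguished polynomial, $\|F\|_\Phi$ is the norm of the remainder of $F$ modulo $\Phi$. This is the submultiplicative norm on $K[X]/\Phi$ with unit ball $\Lambda/\Phi$. For vectors and matrices we take the maximum over the entries. Unless stated otherwise, divisibility by a polynomial is understood with $p$ inverted.

The eigenvalues $\alpha,\beta$ of $A$ have positive valuations with sum $h$. Let $r_0<h$ be the larger valuation. Then $A^n\to0$ and $\|A^{-n}\|=O(p^{r_0n})$, even if $\alpha=\beta$. Let $e\le\infty$ be the order of $A$ in $\operatorname{PGL}_2(K)$. Since $\ell$ and $\ell A$ are independent, $\ell A^i$ and $\ell A^j$ are proportional exactly when $A^{i-j}$ is scalar. We have $e\ge2$, with equality only for $a=0$, and $r_0=h/2$ when $e$ is finite. Therefore
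\begin{equation}\label{eq:gap}
r_0<h(1-1/e)\qquad\text{if }a\ne0.
\end{equation}

Let $\Gamma=1+p^\nu\Z_p$ and $u_m=u^{p^m}$. For $v\in\Gamma$, define
\[
\omega^v_{n,h}=\prod_{j=0}^{h-1}\big((1+X)^{p^n}-v^{jp^n}\big)\quad(n\ge0),\qquad\Phi^v_{n,h}=\omega^v_{n,h}/\omega^v_{n-1,h}\quad(n\ge1).
\]
We drop the superscript when $v=u$, here and below; up to constants in $\Z_p^\times$ we then have the polynomials of \cite{GL2}. For $h=1$ we write $\omega_n$ and $\Phi_n$, so that $\omega^1_{n,h}=\omega_n^h$ and $\Phi^1_{n,h}=\Phi_n^h$. The polynomials $\omega^v_{0,h},\Phi^v_{1,h},\Phi^v_{2,h},\dots$ are distinguished and pairwise coprime, and $|\Phi^v_{n,h}(0)|=p^{-h}$.

Let $\vp$ be the substitution $X\mapsto(1+X)^p-1$. It sends $\omega^{v^p}_{n,h}$ to $\omega^v_{n+1,h}$. Each $F\in\Lambda$ has a unique expansion of the following form with $F^{(j)}\in\Lambda$, and for distinguished $\Phi$ it computes the norm modulo $\vp^m(\Phi)$:
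\begin{equation}\label{eq:free}
F=\sum_{j=0}^{p^m-1}(1+X)^j\vp^m(F^{(j)}),\qquad\|F\|_{\vp^m(\Phi)}=\max_j\|F^{(j)}\|_\Phi.
\end{equation}

\begin{lemma}\label{lem:c0}
Let $c_0=p^{\lfloor(h-1)/(p-1)\rfloor}$. If $F$ is a product of integer powers of the polynomials $p^{-h}\Phi^v_{m,h}$ and $p^{-1}\Phi_m$ with $m\ge1$, then $\|F\|_{\omega^v_{0,h}}\le c_0$.
\end{lemma}
\begin{proof}
Let $p^{-\nu}\le\rho<p^{-1/(p-1)}$. The disc $|X|\le\rho$ contains no zero or pole of $F$, so $|F|_\rho=|F(0)|=1$. It contains all the roots of $\omega^v_{0,h}$, so taking the remainder does not increase $|\cdot|_\rho$. The remainder therefore has coefficients in $\Q_p$ of size at most $\rho^{1-h}$. Now let $\rho\to p^{-1/(p-1)}$.
\end{proof}

The next lemma is a form of the Mellin transform; compare \cite[Theorem 5.4]{LLZ}.

\begin{lemma}\label{lem:mellin}
For each $v\in\Gamma$ there is an $\cO$-linear bijection $\Lambda\to\Lambda$ which, for all $n$ and all $h$, maps $\omega^v_{n,h}\Lambda$ onto $\omega_n^h\Lambda$ and $\Phi^v_{n,h}\Lambda$ onto $\Phi_n^h\Lambda$.
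\end{lemma}
\begin{proof}
Assume $v\ne1$, and write $F\in\Lambda$ as $\int(1+X)^s\,d\mu(s)$ for a measure $\mu$ on $\Z_p$. The map $z(s)=(v^s-1)/(v-1)$ is an isometric bijection of $\Z_p$. Let $\mathcal C_n$ be the space of functions on $\Z_p/p^n\Z_p$. Evaluating at the simple roots $v^j\zeta-1$, we see that $\omega^v_{n,h}\mid F$ if and only if $\mu$ kills $v^{js}\mathcal C_n$ for $0\le j<h$. Equivalently, $\mu$ kills $z(s)^j\mathcal C_n$ for these $j$. Differentiating, we see that $\omega_n^h\mid F$ if and only if $\mu$ kills $s^j\mathcal C_n$ for $0\le j<h$.

The same statements hold for $\Phi^v_{n,h}$ and $\Phi_n^h$ if we replace $\mathcal C_n$ by the subspace of functions with sum zero on each coset of $p^{n-1}\Z_p$. Composition with $z$ preserves both spaces, so $\mu\mapsto z_*\mu$ is the required map.
\end{proof}

Limits of power series are taken uniformly on closed subdiscs of the open unit disc. We recall a standard fact.

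\begin{lemma}\label{lem:AV}
Let $0\le r<h$. Suppose that $R_m\in K[X]$ satisfy $R_{m+1}\equiv R_m\bmod\omega_{m,h}$ and $\|R_m\|\le Cp^{rm}$. Then the $R_m$ converge to a series that is $O(\log_p^r)$ and is congruent to $R_m$ modulo $\omega_{m,h}$ for all $m$. A series that is $O(\log_p^r)$ and divisible by every $\omega_{m,h}$ is zero.
\end{lemma}
\begin{proof}
See \cite{AV,Vi}, \cite[\S1.2]{PR} or \cite[\S2]{BL}.
\end{proof}

\subsection{Distinguished matrices}
The following combination of Weierstrass preparation with the Hermite normal form is a simple case of the theory of standard bases.

\begin{lemma}\label{lem:weier}
Let $\cN\subset\Lambda^2$ be a submodule such that $\mathcal Q=\Lambda^2/\cN$ is free of finite rank over $\cO$.
\begin{enumerate}
\item There is a unique distinguished matrix $E(\cN)$ whose columns form a basis of $\cN$. Its determinant is the characteristic polynomial of $X$ on $\mathcal Q$.
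\item Let $r\ge1$ and $V\in I+\varpi^rM_2(\Lambda)$. Then $E(V\cN)\equiv E(\cN)\bmod\varpi^r$, and $VE(\cN)=E(V\cN)V'$ for some $V'\in I+\varpi^rM_2(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbf e_1,\mathbf e_2$ be the standard basis. Let $d_2$ be the length of the submodule of $\mathcal Q/\varpi$ generated by $\mathbf e_2$, and let $d_1$ be its colength. The monomials $X^i\mathbf e_1$ ($i<d_1$) and $X^j\mathbf e_2$ ($j<d_2$) form a basis of $\mathcal Q/\varpi$, and hence of $\mathcal Q$. Expanding $X^{d_1}\mathbf e_1$ and $X^{d_2}\mathbf e_2$ in this basis gives two elements of $\cN$. They are the columns of a distinguished matrix
\[
E\equiv\begin{bmatrix}X^{d_1}&0\\ *&X^{d_2}\end{bmatrix}\bmod\varpi.
\]
As $\det E$ is distinguished, $\Lambda^2/E\Lambda^2$ is finite over $\cO$. By Nakayama's lemma it is generated by the same monomials, so $E\Lambda^2=\cN$. Any distinguished basis of $\cN$ has a reduction of the displayed shape, which forces its diagonal degrees to be $d_1,d_2$. Its columns are then the two relations above. Finally, $\det E$ and the characteristic polynomial are distinguished generators of the Fitting ideal of $\mathcal Q$, so they agree.

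For (2), note that $\cN$ and $V\cN$ have the same image in $(\Lambda/\varpi^r)^2$, so the two relations agree modulo $\varpi^r$. The change of basis $V'$ then satisfies $E(V'-I)\equiv0\bmod\varpi^r$, and $\det E$ is not a zero divisor in $\Lambda/\varpi^r$.
\end{proof}

\begin{corollary}\label{cor:W}
Let $\Phi$ be a distinguished polynomial, and let $g=(g_1,g_2)$ be a row whose entries generate the unit ideal of $K[X]/\Phi$. There is a unique distinguished matrix $E=\W(g,\Phi)$ with $\det E=\Phi$ and $gE\equiv0\bmod\Phi$. Its columns form a basis of $\{F\in\Lambda^2:\Phi\mid gF\}$. For fixed $\deg\Phi$, it depends continuously on $(g,\Phi)$.
\end{corollary}
\begin{proof}
Let $\cN$ be the module in the statement. The row $g$ identifies $\Lambda^2/\cN$ with a lattice in $K[X]/\Phi$, so Lemma~\ref{lem:weier} applies and $\det E(\cN)=\Phi$. Any matrix with columns in $\cN$ and determinant $\Phi$ is a basis of $\cN$, which gives uniqueness.

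For $0\le t\le\deg\Phi$, let $\Delta_t$ be the determinant of the vectors $X^ig_1$ ($i<\deg\Phi-t$) and $X^jg_2$ ($j<t$) in the monomial basis of $K[X]/\Phi$. These vectors lie in the lattice. They form a basis of it for $t=d_2$, and not for $t>d_2$. Thus $d_2$ is the largest $t$ that maximizes $|\Delta_t|$. It is therefore locally constant in $(g,\Phi)$, and the coefficients of $E$ are given by Cramer's rule with denominator $\Delta_{d_2}$.
\end{proof}

By uniqueness, $\W$ commutes with $\vp$, with extension of $K$, and with Galois conjugation over $\Q_p$.

\begin{definition}
For $v\in\Gamma$ and $m=n,n-1,\dots,1$, put
\[
E^v_{n,m}=\W\big(\ell A^{m-n}E^v_{n,n}\cdots E^v_{n,m+1},\ \Phi^v_{m,h}\big),\qquad B^v_n=A^{-n}E^v_{n,n}\cdots E^v_{n,1},\qquad B_0^v=I.
\]
\end{definition}

Corollary~\ref{cor:W} applies because $\det(E^v_{n,n}\cdots E^v_{n,m+1})$ is coprime to $\Phi^v_{m,h}$. By descending induction on $m$, the columns of $E^v_{n,n}\cdots E^v_{n,m}$ form a basis of
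\begin{equation}\label{eq:M}
\{F\in\Lambda^2:\ \Phi^v_{j,h}\mid\ell A^{j-n}F\text{ for }m\le j\le n\}.
\end{equation}
For $m=1$ we call this module $\cM^v_n$, so that $\cM^v_n=A^nB^v_n\Lambda^2$. The same induction gives $E^v_{n,m}=\vp(E^{v^p}_{n-1,m-1})$ for $m\ge2$. Hence, for $0\le m\le n$,
\begin{equation}\label{eq:self}
A^mB^v_n=\vp^m\big(B^{v^{p^m}}_{n-m}\big)E^v_{n,m}\cdots E^v_{n,1},\qquad\det B^v_n=\prod_{j=1}^n\frac{\Phi^v_{j,h}}{\e p^h}.
\end{equation}

\begin{example}\label{ex:zero}
Let $a=0$, so that $A^2=-\e p^h$. Then $E^v_{n,m}$ is $\diag(1,\Phi^v_{m,h})$ if $n-m$ is even, and $\diag(\Phi^v_{m,h},1)$ otherwise. So $B^v_n$ is diagonal or antidiagonal, and each nonzero entry is a unit of $\cO$ times a product of polynomials $p^{-h}\Phi^v_{m,h}$. Moreover,
\[
\lim_nB_{n!}=\diag\Big(\prod_{m\text{ odd}}p^{-h}\Phi_{m,h},\ \prod_{m\text{ even}}p^{-h}\Phi_{m,h}\Big).
\]
\end{example}

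\subsection{A uniform bound}
Part (1) of the next proposition underlies the whole construction. Part (2) is needed only in \S\ref{sec:MT}.

\begin{proposition}\label{prop:bound}
\leavevmode
\begin{enumerate}
\item There is $c\ge1$ such that $\|(B^v_n)^{\pm1}\|_{\omega^v_{0,h}}\le c$ for all $n\ge0$ and $v\in\Gamma$.
\item Suppose that $a\ne0$, and let $\tau>0$. There are $s\ge1$ and $\tau'>0$ with the following property. If $n\ge s$ and $F\in\cM_n$ satisfies $\|A^{-s}F\|_{\omega_{n-s,h}}\ge\tau$, then $\|(1,0)F\|_{\omega_n}\ge\tau'$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $a=0$, part (1) follows from Example~\ref{ex:zero} and Lemma~\ref{lem:c0}. So let $a\neq0$. By Lemma~\ref{lem:c0} and the adjugate formula, a bound for $B^v_n$ gives one for its inverse. Thus (1) amounts to bounding $\|A^{-n}F\|_{\omega^v_{0,h}}$ for $F\in\cM^v_n$. The bijection of Lemma~\ref{lem:mellin}, applied to each coordinate, commutes with constant matrices and matches the relevant quotient norms. It therefore suffices to prove both parts with the parameter $v=1$.

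Fix a subset $\Sigma\subset\Z_{\ge0}$ and put
\[
\cN_s=\{F\in\cM^1_s:\ \Phi_{s-j}\mid F\text{ for all }j\in\Sigma\text{ with }j<s\},\qquad G_s=A^{-s}E(\cN_s).
\]
By Lemma~\ref{lem:weier} and the Chinese remainder theorem, $\det E(\cN_s)=\prod_{m=1}^s\Phi_m^h\prod_{j\in\Sigma,\,j<s}\Phi_{s-j}$. Set
\[
x_s=\|G_s(0)\|,\qquad y_s=|\det G_s(0)|=p^{-\#\{j\in\Sigma\,:\,j<s\}}.
\]

\emph{Step 1: $G_s$ is controlled by its constant term.}
The substitution $\sigma:X\mapsto(1+X)^u-1$ preserves each ideal $\Phi_m\Lambda$. It therefore preserves $\cN_s$, and also the lattice $G_s(\Lambda/X^h)^2$. On $K[X]/X^h$ it has the eigenvectors $\log_p(1+X)^j$, $0\le j<h$, with eigenvalues $u^j$. So $\prod_{j=1}^{h-1}(\sigma-u^j)$ sends $F$ to $\kappa F(0)$, where $\kappa=\prod_{j=1}^{h-1}(1-u^j)\ne0$. Applying this operator to the columns of $G_s$ gives $\|G_s^{-1}G_s(0)\|_{X^h}\le|\kappa|^{-1}$. The inverse of $G_s^{-1}G_s(0)$ is its adjugate times $\det G_s/\det G_s(0)$. By Lemma~\ref{lem:c0},
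\begin{equation}\label{eq:harnack}
\|G_s(0)^{-1}G_s\|_{X^h}\le c_1:=c_0|\kappa|^{-1},\qquad\text{and so}\qquad\|G_s\|_{X^h}\le c_1x_s.
\end{equation}

\emph{Step 2: the constant term contracts.}
By \eqref{eq:gap}, we can fix $t\ge1$ such that
\[
c_1\|A^{-t}\|\,p^{-h(t-1-t/e)}\le p^{-1}.
\]
We claim that there is $c_3$, independent of $s$, with
\begin{equation}\label{eq:contract}
x_{s+t}\le\max\big(x_s/p,\ c_3\sqrt{y_s}\big).
\end{equation}
By the elementary divisor theorem, $G_s(0)\cO^2$ has a basis $w,w'$ with $\|w\|=x_s$ and $\|w'\|=y_s/x_s\le\sqrt{y_s}$. The conditions defining $\cN_{s+t}$ at $\Phi_{t+1},\dots,\Phi_{t+s}$ are the images under $\vp^t$ of those defining $\cN_s$. By \eqref{eq:free}, we get $A^tG_{s+t}\in\vp^t(G_s)M_2(\Lambda)$.

Choose $\kappa_1\in\Z_p$ with $|\kappa_1|=c_1^{-1}$, and let $F$ be a column of $\kappa_1A^tG_{s+t}$. By \eqref{eq:harnack},
\[
F\equiv\xi w+\xi'w'\bmod\omega_t^h\qquad\text{for some }\xi,\xi'\in\Lambda.
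\]
For $1\le m\le t$, let $\ell_m$ be the row $\ell A^{m-t}$ scaled to have norm $1$. The definition of $\cN_{s+t}$ shows that $\Phi_m^h\mid\ell_mF$.

Let $\eta$ be the least nonzero value among $1$ and the numbers $|\det(\ell_m,\ell_{m'})|$. If $\ell_m$ and $\ell_{m'}$ are not proportional, Cramer's rule gives $\max(|\ell_mw|,|\ell_{m'}w|)\ge\eta\|w\|$. So the rows with $|\ell_mw|<\eta\|w\|$ are mutually proportional, and there are at most $1+t/e$ of them. The set $\mathcal I$ of remaining indices has at least $t-1-t/e$ elements.

For $m\in\mathcal I$, the congruence $(\ell_mw)\xi+(\ell_mw')\xi'\equiv0\bmod\Phi_m^h$ gives
\[
\|\xi\|_{\Phi_m^h}\le\eta^{-1}\|w'\|/\|w\|.
\]
Put $\Pi=\prod_{m\in\mathcal I}\Phi_m^h$. The Chinese remainder isomorphism is a linear map of finite-dimensional spaces, and there are finitely many possibilities for $\mathcal I$. Hence $\|\xi\|_\Pi\le c_2\|w'\|/\|w\|$ with $c_2\ge1$ independent of $s$. Dividing $\xi$ by $\Pi$ in $\Lambda$ and evaluating at $0$, we obtain
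\[
|\xi(0)|\le\max\big(p^{-h\#\mathcal I},\ c_2\|w'\|/\|w\|\big).
\]
Thus $\|F(0)\|\le\max(p^{-h(t-1-t/e)}x_s,\ c_2\sqrt{y_s})$. Multiplying by $\kappa_1^{-1}A^{-t}$ proves \eqref{eq:contract}.

\emph{Step 3: conclusion.}
Take $\Sigma=\emptyset$. By \eqref{eq:contract}, the sequence $x_s$ is bounded. As $A^{-s}\cM^1_s=G_s\Lambda^2$, part (1) follows from \eqref{eq:harnack}.

For (2), take the infinite set $\Sigma=\{j\ge0:A^{j+1}\text{ is not scalar}\}$. Then $y_s\to0$, and so $x_s\to0$ by \eqref{eq:contract}. Fix $s\geq1$ with $c_1x_s<\tau$. If $F\in\cM^1_n$, its components $F^{(j)}$ in \eqref{eq:free}, for $m=n-s$, lie in $\cM^1_s$. So we may assume that $n=s$.

Suppose that $F\in\cM^1_s$ and $\omega_s\mid(1,0)F$. For $j\in\Sigma$ with $j<s$, the independent rows $\ell A=(-\e p^h,0)$ and $\ell A^{-j}$ both kill $F$ modulo $\Phi_{s-j}$. Hence $F\in\cN_s$ and $\|A^{-s}F\|_{X^h}<\tau$. The continuous function $\|(1,0)F\|_{\omega_s}$ therefore has no zero on the compact set $\{F\in\cM^1_s:\|A^{-s}F\|_{X^h}\ge\tau\}$, and so it has a positive lower bound there.
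\end{proof}

\subsection{The logarithm matrix}
Let $R_v=K[X]/\omega^v_{0,h}$, whose elements we represent by polynomials of degree $<h$. For $r\ge1$, let $\cU^v_r$ be the image of $I+\varpi^rM_2(\Lambda)$ in $\GL_2(R_v)$. Since $\vp(\omega^{v^p}_{0,h})=\omega^v_{0,h}\Phi^v_{1,h}$, we can define, for $G\in\GL_2(R_{v^p})$,
\[
\W_v(G)=\W(\ell\vp(G),\Phi^v_{1,h}),\qquad T_v(G)=A^{-1}\vp(G)\W_v(G)\in\GL_2(R_v).
\]
By \eqref{eq:self}, we have $B^v_n=T_v(B^{v^p}_{n-1})$ in $\GL_2(R_v)$, and $E_{n,m}=\vp^{m-1}\big(\W_{u_{m-1}}(B^{u_m}_{n-m})\big)$.

\begin{lemma}\label{lem:nonexp}
If $G'\in G\,\cU^{v^p}_r$, then $\W_v(G')\equiv\W_v(G)\bmod\varpi^r$ and $T_v(G')\in T_v(G)\,\cU^v_r$.
\end{lemma}
\begin{proof}
Write $G'=GV$ with $V\in I+\varpi^rM_2(\Lambda)$. Then $\vp(V)\W_v(G')\Lambda^2=\W_v(G)\Lambda^2$. Lemma~\ref{lem:weier}(2) gives the congruence, together with $\vp(V)\W_v(G')=\W_v(G)V'$ for some $V'\equiv I\bmod\varpi^r$. Hence $T_v(G')=T_v(G)V'$.
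\end{proof}

\begin{theorem}\label{thm:limit}
The limits
\[
H_m=\lim_nB^{u_m}_{n!-m}\in\GL_2(R_{u_m}),\qquad E_m=\lim_nE_{n!,m}\in M_2(\cO[X]),\qquad B=\lim_nB_{n!}
\]
exist and have the following properties.
\begin{enumerate}
\item $A^mB\equiv\vp^m(H_m)E_m\cdots E_1\bmod\omega_{m,h}$ and $\|H_m^{\pm1}\|\le c$. For $m\ge1$, we have $\det E_m=\Phi_{m,h}$ and $\Phi_{m,h}\mid\ell A^mB$.
\item $\det B=\prod_{m\ge1}p^{-h}\Phi_{m,h}\ne0$. The matrix $B$ is $O(\log_p^{r_0})$, and the row $(1,\Up^{-1})B$ is $O(\log_p^{\ord_p\Up})$ for $\Up\in\{\alpha,\beta\}$.
\item For each $r$ there is $d\ge1$ such that $H_{m+d}\equiv H_m$ and $E_{m+d}\equiv\vp^d(E_m)$ modulo $\varpi^r$ for all $m\gg0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Omega$ be the compact set of matrices $G$ of polynomials of degree $<h$ with $\|G\|\le c$ and $|\det G(0)|=1$. It contains the remainder $b^v_s$ of $B^v_s$ modulo $\omega^v_{0,h}$, for all $s$ and $v$. For $v$ in a small open subgroup $\Gamma'\subset\Gamma$, the roots of $\omega^v_{0,h}$ are so close to $0$ that $\Omega\subset\GL_2(R_v)$. By Corollary~\ref{cor:W}, $\W_v(G)$ and $T_v(G)$ are continuous on $\Gamma'\times\Omega$, hence uniformly continuous.

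Fix $r\ge1$, and write $G\sim G'$ if $G'\in G\,\cU^1_r$ in $\GL_2(R_1)$. Since $u_m\to1$, there is $m_0$ such that $T_{u_m}(G)\sim T_1(G)$ for all $m\ge m_0$ and $G\in\Omega$. We claim that $b^{u_m}_s\sim b^1_s$ for all $m\ge m_0$ and all $s$. This follows by induction on $s$, since Lemma~\ref{lem:nonexp} gives
\[
b^{u_m}_s=T_{u_m}(b^{u_{m+1}}_{s-1})\sim T_1(b^{u_{m+1}}_{s-1})\sim T_1(b^1_{s-1})=b^1_s.
\]
The classes of $\sim$ are open, so $\Omega$ meets finitely many of them. The class of $b^1_s$ determines that of $b^1_{s+1}$, so these classes are periodic, with some period $d$, from some index $s_0$ on. Consequently
\begin{equation}\label{eq:period}
\|b^{u_m}_s-b^{u_{m'}}_{s'}\|\le c|\varpi|^r\qquad\text{if }m,m'\ge m_0,\quad s,s'\ge s_0,\quad s\equiv s'\bmod d.
\end{equation}

Fix $r_1$ with $c^2|\varpi|^{r_1}\le1$, and suppose that $r>r_1$. Let $m\ge m_0$, and let $n,n'$ be large multiples of $d$. By \eqref{eq:period} and Proposition~\ref{prop:bound}(1),
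\[
b^{u_m}_{n'-m}\in b^{u_m}_{n-m}\,\cU^{u_m}_{r-r_1}.
\]
By Lemma~\ref{lem:nonexp}, the same then holds for every smaller $m$, and $E_{n,m}\equiv E_{n',m}\bmod\varpi^{r-r_1}$. As $r$ is arbitrary, $H_m$ and $E_m$ exist. For large $m$ we have $E_m=\vp^{m-1}(\W_{u_{m-1}}(H_m))$. So (3) follows from \eqref{eq:period}, applied with a larger $r$, and uniform continuity.

For $m\le n$, let $Z_{n,m}$ be the remainder of $B_n$ modulo $\omega_{m,h}$. Since $\deg B_n<hp^n$, we have $Z_{n,n}=B_n$. By \eqref{eq:self}, $\|A^mZ_{n,m}\|\le c$, and $Z_{n!,m}$ tends to a limit $Z_m$. The difference $Z_{n,m+1}-Z_{n,m}$ is $\omega_{m,h}$ times a matrix of norm $O(p^{r_0m})$. For fixed $\rho<1$ we have $|\omega_{m,h}|_\rho=O(p^{-hm})$. Thus $|B_n-Z_{n,m}|_\rho=O(p^{(r_0-h)m})$, uniformly in $n\ge m$. It follows that $B_{n!}$ converges, with limit $\lim_mZ_m$.

Passing to the limit in \eqref{eq:M} and \eqref{eq:self} gives (1) and the formula for $\det B$. The growth statements follow from Lemma~\ref{lem:AV}, the bound $\|A^mZ_m\|\le c$, and the identity $(1,\Up^{-1})A=\Up(1,\Up^{-1})$.
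\end{proof}

We next record how the construction varies with $a$.

\begin{lemma}\label{lem:cont}
Let $a'\in\varpi\cO$, and use primes for the objects attached to $a'$. Suppose that $r\ge1$ satisfies
\[
|a-a'|\cdot\big\|(B^v_n)^{-1}\smat0010B^v_n\big\|_{\omega^v_{0,h}}\le|\varpi|^r\qquad\text{for all $n$ and $v$},
\]
as happens when $c^2|a-a'|\le|\varpi|^r$. Then $H'_m\in H_m\,\cU^{u_m}_r$ and $E'_m\equiv E_m\bmod\varpi^r$ for all $m$.
\end{lemma}
\begin{proof}
We have $T'_v(G)=(A')^{-1}A\,T_v(G)$ and $(A')^{-1}A=\smat{1}{0}{a-a'}{1}$. The hypothesis says that left multiplication by this matrix fixes each coset $B^v_n\,\cU^v_r$. By Lemma~\ref{lem:nonexp} and induction on $n$, this coset contains $(B^v_n)'$, and $E'_{n,m}\equiv E_{n,m}\bmod\varpi^r$. Now pass to the limit.
\end{proof}

\section{Construction of signed $p$-adic $L$-functions}

From now on $h=k-1$, $a=a_p$ and $\e=\e(p)$. We fix $i$ and often omit $f$ and $\omega^i$ from the notation.

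\subsection{Modular symbols and Mazur--Tate elements}
For a polynomial $P$ of degree $<h$ and integers $b$ and $M\ge1$, put
\begin{gather*}
[P;b,M]=2\pi\sqrt{-1}\int_{-b/M}^{\infty}f(z)P(Mz+b)\,dz,\\
[P;b,M]^\pm=\frac{[P(x);b,M]\pm[P(-x);-b,M]}{2\Omega^\pm}.
\end{gather*}
These depend on $b$ only modulo $M$. Here $\Omega^\pm$ is the cohomological period \cite[\S2.2]{PW} of the corresponding eigencomponent of the modular symbol of $f$. With this normalization,
\begin{equation}\label{eq:int}
\binom{k-2}{j}\Big[\Big(\frac{x-b}{M}\Big)^j;b,M\Big]^\pm\in\cO\qquad(0\le j<h),
\end{equation}
because these numbers are coefficients of values of the normalized symbol. We extend $[\,\cdot\,;b,M]^\pm$ by $K$-linearity. For $p\mid M$, the Hecke relation \cite[\S I.4]{MTT} reads
\begin{equation}\label{eq:hecke}
a[P;b,M]^\pm=\sum_{t=0}^{p-1}[P;b+tM,pM]^\pm+\e p^{h-1}[P;b,M/p]^\pm.
\end{equation}

Regard $\Lambda$ as the space of $\cO$-valued measures on $\Gamma$, with $1+X$ the Dirac mass at $u$. Let $\cP_n$ be the space of functions $\Gamma\to K$ that are polynomial of degree $<h$ on each coset of $\Gamma^{p^n}$. Over $\overline K$, it is spanned by the functions $x^j\chi(x)$ with $j<h$ and $\chi$ a character of $\Gamma/\Gamma^{p^n}$. Its dual is thus $K[X]/\omega_{n,h}$. By the Hahn--Banach theorem, $\|\cdot\|_{\omega_{n,h}}$ is dual to the supremum norm.

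For $\phi\in\cP_n$ and $p\nmid b$, let $\phi_b$ be the polynomial that agrees with $\phi(x/\omega(b))$ on $b+p^{n+\nu}\Z_p$. Let $P_n\in K[X]$ be the polynomial of degree $<hp^n$ that represents the functional
\[
\phi\longmapsto\sum_{b\in(\Z/p^{n+\nu})^\times}\omega^i(b)\,[\phi_b;b,p^{n+\nu}]^\pm,\qquad\pm=(-1)^i.
\]
This polynomial combines the Mazur--Tate elements of all the critical twists, as in \cite[\S3.2]{GL2}. The usual Mazur--Tate element $\Theta_n=\Theta_n(f,\omega^i)$ is its remainder modulo $\omega_n$.

If $n\geq1$ and $\zeta$ has order $p^n$, then $\Theta_n(\zeta-1)$ is a nonzero multiple of $L(f,\chi,1)$ for a character $\chi$ of conductor $p^{n+\nu}$ \cite[\S I.8]{MTT}. This $L$-value is nonzero for all but finitely many $\chi$ of $p$-power conductor. For $k=2$ this is Rohrlich's theorem \cite{Ro}. For $k\ge3$ it follows from the functional equation and the non-vanishing on $\operatorname{Re}s\ge(k+1)/2$ \cite{JS}. Thus
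\begin{equation}\label{eq:nonzero}
\Theta_n(\zeta-1)\ne0\qquad\text{for $n\gg0$ and $\zeta$ of order $p^n$}.
\end{equation}

\begin{definition}
A \emph{Mazur--Tate system} is a bounded sequence $(F_n)_{n\ge0}$ in $\Lambda_K^2$ such that $F_n\equiv AF_{n-1}\bmod\omega_{n-1,h}$ and $\Phi_{n,h}\mid\ell F_n$ for all $n\ge1$.
\end{definition}

\begin{lemma}\label{lem:system}
The vectors $F_n(f)=\begin{bsmallmatrix}P_n\\P_{n+1}-aP_n\end{bsmallmatrix}$ form a Mazur--Tate system in $\delta_k^{-1}\Lambda^2$.
\end{lemma}
\begin{proof}
If $\phi\in\cP_n$ is $\cO$-valued, then $\phi_b$ is an $\cO$-linear combination of the $\binom zj$ with $j<h$, where $z=(x-b)/p^{n+\nu}$. So $(k-2)!\,\phi_b\in\cO[z]$, and \eqref{eq:int} gives $\delta_kP_n\in\Lambda$.

Let $n\ge1$ and $\phi\in\cP_n$. Define $\operatorname{tr}\phi\in\cP_{n-1}$ on a coset of $\Gamma^{p^{n-1}}$ as the sum of the $p$ polynomials that give $\phi$ on its subcosets. By \eqref{eq:hecke},
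\[
(P_{n+1}-aP_n)(\phi)=-\e p^{h-1}P_{n-1}(\operatorname{tr}\phi).
\]
If $\chi$ has order $p^n$, then $\operatorname{tr}(x^j\chi)=0$. Hence $\Phi_{n,h}\mid\ell F_n(f)$. On $\cP_{n-1}$ the trace is multiplication by $p$. Hence, modulo $\omega_{n-1,h}$, we have $F_n(f)\equiv\begin{bsmallmatrix}P_n\\-\e p^hP_{n-1}\end{bsmallmatrix}=AF_{n-1}(f)$.
\end{proof}

\subsection{$p$-adic $L$-functions}
The columns of $B$ parametrize all Mazur--Tate systems.

\begin{theorem}\label{thm:systems}
For each Mazur--Tate system $(F_n)$ there is a unique $L\in\Lambda_K^2$ such that
\[
F_n\equiv A^nBL\bmod\omega_{n,h}\qquad\text{for all }n\ge0.
\]
It satisfies $\|L\|\le\sup_n\|F_n\|$ and $L=\lim_n(A^{n!}B_{n!})^{-1}F_{n!}$. Every $L\in\Lambda_K^2$ arises in this way.
\end{theorem}
\begin{proof}
After scaling, we may assume that $F_n\in\Lambda^2$ for all $n$. For $m\le n$ we have $A^{m-n}F_n\equiv F_m\bmod\omega_{m,h}$. So $F_n\in\cM_n$, that is, $F_n=A^nB_nL_n$ with $L_n\in\Lambda^2$. Then
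\[
F_m\equiv A^mB_nL_n\bmod\omega_{m,h}\qquad(m\le n).
\]
By Theorem~\ref{thm:limit}, any limit point $L$ of $(L_{n!})$ in the compact module $\Lambda^2$ satisfies the required congruences.

If $L'$ is another solution, then $B(L-L')$ is $O(\log_p^{r_0})$ and divisible by every $\omega_{m,h}$. It vanishes by Lemma~\ref{lem:AV}, and $\det B\ne0$ gives $L=L'$. In particular, $(L_{n!})$ has a single limit point and so converges. Finally, for any $L\in\Lambda_K^2$, the remainders of $A^nBL$ modulo $\omega_{n,h}$ form a Mazur--Tate system by Theorem~\ref{thm:limit}(1).
\end{proof}

\begin{definition}
Let $L_f$ be the vector attached to the system $(F_n(f))$. The signed $p$-adic $L$-functions $L^\bullet=L_p(f,\bullet,\omega^i,X)$ are defined by $L_f=U\begin{bsmallmatrix}L^\sharp\\L^\flat\end{bsmallmatrix}$.
\end{definition}

The factor $U$ serves only to match Sprung's normalization. By \eqref{eq:nonzero}, $L_f\ne0$.

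\begin{theorem}\label{thm:decomp}
We have $L^\sharp,L^\flat\in\delta_k^{-1}\Lambda$, and for $\Up\in\{\alpha,\beta\}$,
\[
L_p(f,\Up,\omega^i,X)=\Up^{-\nu}(1,\Up^{-1})\,BU\begin{bmatrix}L^\sharp\\L^\flat\end{bmatrix}.
\]
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:system} and Theorem~\ref{thm:systems}. The distribution of \cite[\S\S I.10--I.11]{MTT} assigns to a polynomial $P$ on $b+p^m\Z_p$ the value
\[
\Up^{-m}[P;b,p^m]^\pm-\e p^{h-1}\Up^{-m-1}[P;b,p^{m-1}]^\pm.
\]
So $L_p(f,\Up,\omega^i,X)$, which is $O(\log_p^{\ord_p\Up})$, is congruent to $\Up^{-n-\nu}(1,\Up^{-1})F_n(f)$ modulo $\omega_{n,h}$ for all $n\ge1$. The right-hand side of the theorem has the same growth by Theorem~\ref{thm:limit}(2). It satisfies the same congruences by Theorem~\ref{thm:systems}, because $(1,\Up^{-1})A^{-n}=\Up^{-n}(1,\Up^{-1})$. Lemma~\ref{lem:AV} shows that the two series agree.
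\end{proof}

\subsection{Comparison with earlier constructions}
In this subsection $p$ is odd and $\alpha\ne\beta$. Let $\psi_m$ be the remainder of $p^h/\Phi_{m,h}$ modulo $\omega_{m-1,h}$. By the Chinese remainder theorem, $\psi_m\Phi_{m,h}$ is the polynomial called $p^{k-2}\tilde\Phi_{m,k-1}$ in \cite{GL2}. The factors used there are therefore
\[
A_m=\begin{bmatrix}a&1\\-\e\psi_m\Phi_{m,h}&0\end{bmatrix}\equiv A\bmod\omega_{m-1,h}.
\]
The decomposition of \cite[Theorem A]{GL2} is the identity of Theorem~\ref{thm:decomp} with $BU$ replaced by $\tilde B=\lim_nA^{-n}A_n\cdots A_1$. For $k\le p+1$, this limit exists and each $\psi_m$ is a unit of $\Lambda$ \cite[Lemma 2.8 and Proposition 2.12]{GL2}. For $k=2$, we have $\psi_m=1$ and the $A_m$ are Sprung's matrices.

\begin{proposition}\label{prop:compare}
If $a=0$, then $L^\sharp$ and $L^\flat$ are nonzero constant multiples of Pollack's minus and plus functions. If $k=2$, then $BU=\tilde B$. If $k\le p+1$, then $BU=\tilde BV$ with $V\in\GL_2(\Lambda)$ diagonal modulo $\varpi$.
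\end{proposition}
\begin{proof}
For $a=0$, the diagonal entries in Example~\ref{ex:zero} are constant multiples of the half-logarithms of \cite{Po}.

Let $k=2$ and $J=\smat{0}{1}{-\e}{0}$, so that $A_m=\diag(1,\Phi_m)JU$. We claim that
\[
E_{n,n}=\diag(1,\Phi_n),\qquad E_{n,m}=J^{n-m}\smat{1}{0}{a}{\Phi_m}J^{m-n}\quad(m<n).
\]
The last matrix is $\smat{1}{0}{a}{\Phi_m}$ or $\smat{\Phi_m}{-a/\e}{0}{1}$, so it is distinguished of determinant $\Phi_m$. The product of these matrices from $n$ down to $m$ is $A_n\cdots A_m(J^{n-m+1}U)^{-1}$. As $\ell A^{m-n}A_n\cdots A_m\equiv\ell A_m\equiv0\bmod\Phi_m$, the claim follows from the uniqueness in Corollary~\ref{cor:W}. Since $J$ has finite order, $BU=\tilde B$.

Now let $k\le p+1$. The columns of $A_n\cdots A_m$ lie in the module \eqref{eq:M}, and comparing determinants shows that they form a basis. So $E_{n,n}\cdots E_{n,m}=A_n\cdots A_mV_{n,m}$ with $V_{n,m}\in\GL_2(\Lambda)$. Setting $V_{n,n+1}=I$, we have
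\[
E_{n,m}=V_{n,m+1}^{-1}A_mV_{n,m}.
\]
Work modulo $\varpi$, where $A_m$ is antidiagonal. Suppose that $V_{n,m+1}$ is diagonal or antidiagonal. Then the columns of $E_{n,m}$ span a module of the form $X^{d_1}\FF\lb X\rb\oplus X^{d_2}\FF\lb X\rb$. The degree condition on its lower left entry forces $E_{n,m}$ to be diagonal. So $V_{n,m}$ is antidiagonal or diagonal, respectively. Hence $V_{n,1}$ is diagonal modulo $\varpi$ for even $n$, and we take $V$ to be a limit point of $V_{n!,1}U$.
\end{proof}

Since $\delta_k$ is a $p$-adic unit for $k\le p+1$, this proves parts (1) and (2) of Theorem~\ref{thmB}.

\begin{proposition}\label{prop:sharp}
Suppose that $k>p+1$. For $m\ge1$, no matrix in $M_2(\Lambda)$ is congruent to $A$ modulo $\omega_{m-1,h}$ and has determinant divisible by $\Phi_{m,h}$. In particular $\psi_m\notin\Lambda$. If $a=0$, then $\tilde B$ exists but $BL_f\notin\tilde B\Lambda_K^2$.
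\end{proposition}
\begin{proof}
If such a matrix existed, its determinant would show that $p^h$ kills $\Lambda/(\Phi_{m,h},\omega_{m-1,h})$. By Lemma~\ref{lem:mellin} and \eqref{eq:free}, $p^h$ would then kill $\Lambda/(\Phi_1^h,X^h)$. In other words, $(\Phi_1/p)^{-h}$ would be integral modulo $X^h$.

Write $\Phi_1/p=g+X^{p-1}/p$ with $g\in1+X\Z_p[X]$. Then
\[
(\Phi_1/p)^{-h}=\sum_{j\ge0}\binom{-h}{j}p^{-j}X^{j(p-1)}g^{-h-j}.
\]
Let $t=\ord_ph$. As $t+1\le p^t$, we have $\ord_p\binom{-h}{t+1}=t-\ord_p(t+1)<t+1$. So the least $j$ with $\binom{-h}{j}p^{-j}\notin\Z_p$ is at most $t+1$, and for this $j$ the coefficient of $X^{j(p-1)}$ is not integral. But $h>p$ implies $(t+1)(p-1)<h$, as one checks separately for $t=0$, $t=1$ and $t\ge2$. This is a contradiction.

We now have $|\psi_m(0)|=1<\|\psi_m\|$, so each $\psi_m$ has a zero in the open unit disc. Lemma~\ref{lem:c0} and \eqref{eq:free} give $\|\psi_m\|\le c_0$. The polynomials $p^{-h}\psi_m\Phi_{m,h}-1$ are thus bounded and divisible by $\omega_{m-1,h}$, so they tend to $0$. Hence $\psi_m\to1$. For $a=0$ we get
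\[
\tilde B=B\cdot\diag\Big(\prod_{m\text{ odd}}\psi_m,\ \prod_{m\text{ even}}\psi_m\Big).
\]
If $BL_f\in\tilde B\Lambda_K^2$, both entries of $L_f$ would have infinitely many zeros, counted with multiplicity. Being bounded, they would vanish, whereas $L_f\ne0$.
\end{proof}

\section{Iwasawa invariants of Mazur--Tate elements}\label{sec:MT}

For nonzero $F\in\Lambda_K$, let $\mu(F)$ be the least $\varpi$-adic valuation of a coefficient, and let $\lambda(F)$ be the first degree in which it occurs. We apply this to $\Theta_n$, viewed as a polynomial of degree $<p^n$. Put $C_n=E_n\cdots E_1$, and let $g_n$ be the first row of $H_n(0)$. Theorems~\ref{thm:limit} and \ref{thm:systems} give
\begin{equation}\label{eq:theta}
\Theta_n\equiv g_nC_nL_f\bmod\omega_n.
\end{equation}
Let $\Pi_n$ be the product of the $\Phi_{m,h}$ over $1\le m<n$ with $m\not\equiv n\bmod2$; it has degree $hq_n$. When $a=0$, Example~\ref{ex:zero} shows that, up to a unit of $\cO$,
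\begin{equation}\label{eq:theta0}
g_nC_n=(\Pi_n,0)\ \text{ for even }n,\qquad g_nC_n=(0,\Pi_n)\ \text{ for odd }n.
\end{equation}

\subsection{Forms of arbitrary slope}

\begin{proposition}\label{prop:mu}
The invariants $\mu(\Theta_n)$ are bounded for $n\gg0$.
\end{proposition}
\begin{proof}
In view of Lemma~\ref{lem:system}, we need a positive lower bound for $\|\Theta_n\|$.

Suppose first that $a=0$. By \eqref{eq:nonzero} and \eqref{eq:theta0}, both $L^\sharp$ and $L^\flat$ are nonzero. For $\zeta$ of order $p^n$, we have $|\Pi_n(\zeta-1)|=|\zeta-1|^{hq_n}\ge p^{-h}$, and $|L^\bullet(\zeta-1)|\to\|L^\bullet\|$ as $n\to\infty$. This bounds $\|\Theta_n\|\ge|\Theta_n(\zeta-1)|$ from below.

Now let $a\ne0$, and scale the system $(F_n(f))$ so that $\|L_f\|=1$. By Theorem~\ref{thm:limit}(1),
\[
(E_{m+t}\cdots E_{m+1})(0)=H_{m+t}(0)^{-1}A^tH_m(0).
\]
Fix $t$ with $c^2\|A^t\|<1$. Then every product of $t$ consecutive factors vanishes modulo $(\varpi,X)$. Writing bars for reduction modulo $\varpi$, we see that $\overline C_m$ and its adjugate are divisible by $X^{\lfloor m/t\rfloor}$. As $\det\overline C_m=X^{h(p^m-1)}$, multiplying by the adjugate gives
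\[
\ord_X(\overline C_m\overline L_f)\le h(p^m-1)+\ord_X\overline L_f-\lfloor m/t\rfloor<hp^m\qquad(m\gg0).
\]
Thus $\|C_mL_f\|_{\omega_{m,h}}=1$, and so $\|F_m(f)\|_{\omega_{m,h}}\ge c^{-1}$ for $m\gg0$. A fixed nonzero multiple of $F_n(f)$ lies in $\cM_n$ for all $n$, and $A^{-s}F_n(f)\equiv F_{n-s}(f)\bmod\omega_{n-s,h}$ for all $s\le n$. Proposition~\ref{prop:bound}(2) now gives the lower bound.
\end{proof}

Fix $r\ge1$ and let $S=(\cO/\varpi^r)(\!(X)\!)$. Distinguished polynomials are units of $S$, so $\vp$ extends to $S$. For $y\in S$, let $\ord_Xy$ be the least exponent with a nonzero coefficient, with $\ord_X0=\infty$.

\begin{lemma}\label{lem:semilinear}
Let $D$ be a finitely generated $S$-module, let $d\geq1$, and let $\phi:D\to D$ be a $\vp^d$-semilinear map whose image generates $D$. Let $\eta\in D$, and let $x:D\to S$ be linear. There is $d'\ge1$ such that, on each residue class of $t$ modulo $d'$, the sequence $\ord_Xx(\phi^t\eta)$ is either eventually $\infty$ or eventually of the form $bp^{dt}+b'$ with $b,b'\in\Q$.
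\end{lemma}
\begin{proof}
We use induction on the length of $D$, and may assume that $\eta\ne0$. Writing $D$ as a direct sum of modules $S/\varpi^j$ extends $\ord_X$ to $D$. The linearization of $\phi$ is a surjection between modules of equal length, hence a bijection. So $\phi$ is injective.

Put $Q=p^d$. Then $\vp^d(X)=\theta X^Q$, where $\theta\in1+pS$ has finite order $o$. Hence there is $C\ge0$ such that
\[
\ord_X(\theta^j\phi(y))\ge Q\ord_Xy-C\qquad\text{for all }j\in\Z,\ y\in D.
\]
In particular, $\phi$ is continuous. Write $\phi^t\eta=X^{n_t}w_t$ with $\ord_Xw_t=0$, and set $j_t=n_{t+1}-Qn_t$. Then
\begin{equation}\label{eq:wt}
\theta^{n_t}\phi(w_t)=X^{j_t}w_{t+1}.
\end{equation}
The set $\{y:\ord_Xy=0\}$ is compact and $\phi$ is injective, so we can enlarge $C$ to ensure that $|j_t|\le C$ for all $t$.

Suppose that $n_t\equiv n_{t'}\bmod o$ and $\ord_X(w_t-w_{t'})\ge M$ for an integer $M>2C$. The right sides of \eqref{eq:wt} for $t$ and $t'$ then agree to order at least $QM-C>C$. It follows that $j_t=j_{t'}$, that $n_{t+1}\equiv n_{t'+1}\bmod o$, and that $\ord_X(w_{t+1}-w_{t'+1})\ge QM-2C>M$.

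By the pigeonhole principle, such a pair $t<t'=t+d''$ exists. So $j_t$ and $n_t\bmod o$ are eventually $d''$-periodic, and $w_{t+d''}-w_t\to0$. On a fixed class modulo $d''$, we therefore have $n_t=bQ^t+b'$ for large $t$, and $w_t$ tends to some $w\ne0$. Passing to the limit in \eqref{eq:wt} gives $\phi^{d''}(w)\in Sw$.

If $x(w)\ne0$, then $\ord_Xx(\phi^t\eta)=n_t+\ord_Xx(w)$ for large $t$ in this class. Otherwise $x$ factors through $D/Sw$. We then apply the induction hypothesis to $D/Sw$, the map $\phi^{d''}$ and the element $\phi^{t_0}\eta$, where $t_0$ lies in the class.
\end{proof}

\begin{theorem}\label{thm:periodic}
There are periodic sequences $\mu_n\in\Z$, $\lambda_n\in\Q$ and $\gamma_n\in\Q\cap(0,1]$ such that $\mu(\Theta_n)=\mu_n$ and $\lambda(\Theta_n)=\gamma_np^n+\lambda_n$ for $n\gg0$.
\end{theorem}
\begin{proof}
Multiply the $g_n$ and $L_f$ by a fixed power of $\varpi$ so that they become integral, and rescale $\Theta_n$ to preserve \eqref{eq:theta}. This shifts $\mu(\Theta_n)$ by a constant. For $r\ge1$, let $y_{n,r}$ be the image of $g_nC_nL_f/\omega_n$ in $(\cO/\varpi^r)(\!(X)\!)$. By \eqref{eq:theta}, $\ord_Xy_{n,r}\ge0$ if and only if $\mu(\Theta_n)\ge r$. Since $\omega_n\equiv X^{p^n}\bmod\varpi$, we also have
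\[
\ord_Xy_{n,r}=\lambda(\Theta_n)-p^n\qquad\text{if }r=\mu(\Theta_n)+1.
\]

Fix $r$, and take $d$ as in Theorem~\ref{thm:limit}(3) and $m$ large. On the module $S^2$ of row vectors, put
\[
\phi(y)=\vp^d(y)E_{m+d}\cdots E_{m+1},\qquad\eta=g_m/\omega_m,\qquad x(y)=yC_mL_f.
\]
The matrices $E_j$ are invertible over $S$, and $x(\phi^t\eta)=y_{m+td,r}$. We apply Lemma~\ref{lem:semilinear} for $d$ consecutive values of $m$. It shows that, on each residue class of $n$ to a suitable modulus, $\ord_Xy_{n,r}$ is eventually $\infty$ or of the form $bp^n+b'$. In particular, its sign is eventually constant on the class. By Proposition~\ref{prop:mu}, only finitely many $r$ are relevant. Taking a common modulus gives the two formulas, and $\gamma_n\le1$ because $\lambda(\Theta_n)<p^n$.

Finally, $\|\Theta_n\|_{\omega_{n-s}}=O(\|A^s\|)$ uniformly in $n\geq s$, by Lemma~\ref{lem:system}. For a suitable fixed $s$, this is smaller than $\|\Theta_n\|$ for all $n\gg0$. Then $\lambda(\Theta_n)\ge p^{n-s}$, so $\gamma_n>0$.
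\end{proof}

\subsection{Forms of large slope}

\begin{theorem}\label{thm:slope}
Let $\iota\geq0$ be the least integer with $\frac{h}{p+1}-\iota\frac{p-1}{p}<1$. Suppose that $k\not\equiv p+2\bmod(p^2-1)$, that $\ord_pa>\lfloor\frac{k-2}{p-1}\rfloor+\iota$, and that $\mu(L^\sharp)=\mu(L^\flat)$. Then, for $n\gg0$,
\[
\mu(\Theta_n)=\mu(L^\bullet)+\iota\ord_\varpi p,\qquad\lambda(\Theta_n)=hq_n-\iota(p^n-p^{n-1})+\lambda(L^\bullet),
\]
with $\bullet=\sharp$ for even $n$ and $\bullet=\flat$ for odd $n$.
\end{theorem}
\begin{proof}
Scale so that $\mu(L^\sharp)=\mu(L^\flat)=0$, and put $r=\iota\ord_\varpi p+1$. The slope hypothesis says that $c_0|a|\le|\varpi|^r$. For the parameter $0$, the matrix norm in Lemma~\ref{lem:cont} is at most $c_0$, by Example~\ref{ex:zero} and Lemma~\ref{lem:c0}, and $H_n(0)$ is integral. So Lemma~\ref{lem:cont} shows that \eqref{eq:theta0} holds for $f$ modulo $\varpi^r$. As $U\equiv I\bmod\varpi^r$, we obtain, up to a unit of $\cO$,
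\begin{equation}\label{eq:large}
\Theta_n\equiv\Pi_nL^\bullet\bmod(\omega_n,\varpi^r)\Lambda.
\end{equation}

We now compute the invariants of the remainder $R\in\Z_p[X]$ of $\Pi_n$ modulo $\omega_n$; this calculation is essentially in \cite{Ga}. Put $\phi_n=p^n-p^{n-1}$ and $l_n=hq_n-\iota\phi_n$. Since $q_n/p^n\to1/(p+1)$, we have $p^n-l_n\to\infty$. If $\iota\ge1$, the congruence hypothesis on $k$ gives $\frac h{p+1}-(\iota-1)\frac{p-1}p>1$, so $l_n+\phi_n\ge p^n$ for $n\gg0$.

Let $\rho=p^{-1/\phi_n}$. The roots of $\Pi_n$ have absolute value less than $\rho$. From this and the binomial expansion of $\omega_n$, we get
\[
|\Pi_n-X^{hq_n}|_\rho<\rho^{hq_n},\qquad|\omega_n-X^{p^n}-pX^{p^{n-1}}|_\rho<\rho^{p^n}.
\]
Thus, modulo $\omega_n$ and up to terms of smaller norm, $X^j$ can be replaced by $-pX^{j-\phi_n}$ whenever $j\ge p^n$. We do this $\iota$ times. Taking remainders modulo $\omega_n$ does not increase $|\cdot|_\rho$, so
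\[
|R-(-p)^\iota X^{l_n}|_\rho<p^{-\iota}\rho^{l_n}.
\]
The coefficient of $X^j$ in $R$ therefore has valuation greater than $\iota$ for $j<l_n$, and equal to $\iota$ for $j=l_n$. For $l_n<j<p^n$ and $\iota\geq1$, its valuation exceeds $\iota-(j-l_n)/\phi_n>\iota-1$. Hence in all cases $p^{-\iota}R$ lies in $\Z_p[X]$ and has invariants $\mu=0$ and $\lambda=l_n$.

By \eqref{eq:large}, $p^{-\iota}\Theta_n$ is congruent to a unit times $p^{-\iota}RL^\bullet$ modulo $(\varpi,X^{p^n})$. Since $l_n+\lambda(L^\bullet)<p^n$ for $n\gg0$, the theorem follows.
\end{proof}

\end{document}
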